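\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}_0(B_X)}
\newcommand{\HL}{\mathcal{H}L_0}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Approximation in holomorphic Lipschitz-free spaces]{Approximation properties of holomorphic Lipschitz-free spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Banach space; holomorphic function; Lipschitz function; linearization; approximation property}
\subjclass[2020]{Primary 46B28; Secondary 46E50, 46G20}

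\begin{abstract}
Let $X$ be a complex Banach space and let $\G$ be the canonical predual of the space of holomorphic Lipschitz functions on its open unit ball that vanish at $0$. Aron, Dimant, Garc\'ia-Lirola and Maestre proved that $\G$ has the (metric) approximation property if and only if $X$ does. We give a short, self-contained proof, in which both equivalences are read off from one geometrically convergent series of operators. As a complement, we show that the corresponding statement for the bounded approximation property is false.
\end{abstract}

\maketitle

\section{Introduction}

When a class of non-linear mappings on a Banach space $X$ is linearized, one wants to know which properties of $X$ pass to the linearizing space. Approximation properties are a standard test. They were treated by Mujica \cite{Mu} for bounded holomorphic mappings, and by Godefroy and Kalton \cite{GK} and Jung \cite{Jung} for Lipschitz mappings. Mappings that are both holomorphic and Lipschitz are linearized by the space $\G$ of Aron, Dimant, Garc\'ia-Lirola and Maestre, who obtained the following result.

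\begin{maintheorem}[\cite{ADGM}]
Every complex Banach space $X$ is isometric to a $1$-complemented subspace of $\G$. Moreover, $\G$ has the metric approximation property if and only if $X$ has it, and $\G$ has the approximation property if and only if $X$ has it.
\end{maintheorem}

The last assertion is the delicate one. The operators that approximate the identity of $X$ may have large norm, and then they do not act on the ball. The proof in \cite[Section 3]{ADGM} follows Mujica's scheme. It describes the unit ball and the compact subsets of $\G$ in terms of molecules, builds from them a locally convex topology $\tau_\gamma$, and identifies $\tau_\gamma$ with the compact-open topology on operators. It then compares $\tau_\gamma$ with the compact-open topology on homogeneous polynomials by a polarization estimate. The reduction to polynomials, needed in the metric case too, uses Ces\`aro means of the differential.

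We replace these steps by one formula. If $S$ is an operator on $X$ with $\|S\|<1$, then the operator it induces on $\G$ is
\[
\widehat S=\sum_{n=1}^\infty A_n\,S^{\otimes n}J_n ,
\]
where $A_n$ and $J_n$ do not depend on $S$ and the $n$-th term has norm at most $\|S\|^n$. The first term gives the complemented copy of $X$. Taking $S$ of finite rank gives the metric approximation property, and taking $S=rI$ gives the approximation property. Nothing has to be known about the unit ball or the compact subsets of $\G$. The only compactness argument left is the classical one of Grothendieck \cite{Gro} for projective tensor products, which we give in full.

Several ingredients have precedents. The linearization of polynomials through tensor powers is due to Ryan \cite{Ryan}. Passing from $S_\alpha\to I$ to $\widehat{S_\alpha}\to I$ is the method of \cite[Th.~5.3]{GK}. Compactness of $\widehat S$, also for non-linear symbols, is studied in \cite{BLP,DGGP}. The closest in spirit is the result of Boyd, Dineen and Rueda \cite[Prop.~1]{BDR}, which reduces the approximation property of a locally convex space with an $\mathcal S$-absolute decomposition to that of its summands. The Taylor expansion is not even a Schauder decomposition of $\G$, already for $X=\C$, but its Abel means turn out to be enough.

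\subsubsection*{Notation}

Banach spaces are complex, $B_X$ is the open unit ball of $X$, and $\mathcal L(X,Y)$ is the space of bounded operators. We write $\tau_0$ for the topology of uniform convergence on compact sets. A bounded net of operators is $\tau_0$-convergent to $I$ as soon as it converges to $I$ pointwise on a set with dense span. A space has the approximation property (AP) if $I$ lies in the $\tau_0$-closure of the finite rank operators. It has the $\lambda$-BAP if finite rank operators of norm at most $\lambda$ suffice. The bounded approximation property (BAP) is the $\lambda$-BAP for some $\lambda$, and the metric approximation property (MAP) is the $1$-BAP.

By $X^{\otimes n}$ we mean the completed $n$-fold projective tensor power of $X$. Thus the norm of an algebraic tensor is the infimum of $\sum_i|a_i|$ over its finite representations $\sum_i a_i\,x_{i1}\otimes\cdots\otimes x_{in}$ with $\|x_{ij}\|\le1$, and bounded $n$-linear maps on $X$ correspond isometrically to operators on $X^{\otimes n}$. For $S\in\mathcal L(X,X)$, the operator $S^{\otimes n}$ on $X^{\otimes n}$ is bounded, and it has finite rank if $S$ has. Changing one factor at a time gives
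\begin{equation}\label{eq:tel}
\|x_1\otimes\cdots\otimes x_n-y_1\otimes\cdots\otimes y_n\|\le nR^{n-1}\max_j\|x_j-y_j\|
\end{equation}
whenever all the $x_j$ and $y_j$ have norm at most $R$.

\subsubsection*{Organization of the paper}

Section \ref{sec:predual} constructs $\G$, proves the formula above and finds the complemented copy of $X$. Section \ref{sec:AP} completes the proof of the Main Theorem. These sections use only basic facts on holomorphic mappings, for which we refer to \cite{MuLibro}. Section \ref{sec:BAP} is not needed for the Main Theorem. It answers in the negative the question on the BAP raised in \cite[Section 3]{ADGM}.

\section{The predual and its Taylor expansion}\label{sec:predual}

Let $\HL(B_X,Y)$ be the space of holomorphic Lipschitz maps $f\colon B_X\to Y$ with $f(0)=0$, normed by the Lipschitz constant $L(f)$. We omit $Y$ when $Y=\C$. For $x\in B_X$ let $\delta(x)$ be the evaluation at $x$, and put
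\[
\G=\overline{\operatorname{span}}\,\{\delta(x):x\in B_X\}\subset\HL(B_X)^*.
\]
This direct definition is the one in \cite{DGGP}. It gives the space of \cite{ADGM}: that space is a predual of $\HL(B_X)$ inside $\HL(B_X)^*$ containing the evaluations, so by the Hahn--Banach theorem it is their closed span. We recall the standard proof of the linearization property.

\begin{proposition}\label{prop:lin}
The map $\delta$ belongs to $\HL(B_X,\G)$ and $L(\delta)\le1$. For each $f\in\HL(B_X,Y)$ there is a unique $T_f\in\mathcal L(\G,Y)$ with $T_f\circ\delta=f$, and $\|T_f\|=L(f)$.
\end{proposition}

\begin{proof}
By definition, $\delta(0)=0$ and $\|\delta(x)-\delta(y)\|\le\|x-y\|$. The integral of $\delta$ around a triangle lying in $B_X$ and in a complex line annihilates every function in $\HL(B_X)$, so it is zero. By Morera's theorem $\delta$ is holomorphic on complex lines and, being continuous, it is holomorphic. For finite sums,
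\[
\Big\|\sum_j a_jf(x_j)\Big\|=\sup_{y^*\in B_{Y^*}}\Big|\Big\langle\sum_j a_j\delta(x_j),\,y^*\circ f\Big\rangle\Big|\le L(f)\Big\|\sum_j a_j\delta(x_j)\Big\|.
\]
Hence $\delta(x)\mapsto f(x)$ extends uniquely to an operator $T_f$ with $\|T_f\|\le L(f)$. Finally, $L(f)=L(T_f\circ\delta)\le\|T_f\|$.
\end{proof}

Consider the Taylor series of $\delta$ at the origin. For $x\in B_X$,
\begin{equation}\label{eq:cauchy}
\delta(x)=\sum_{n=1}^\infty P_n(x),\qquad P_n(x)=\frac1{2\pi}\int_0^{2\pi}\delta(e^{it}x)\,e^{-int}\,dt,
\end{equation}
where $P_n\colon X\to\G$ is a continuous $n$-homogeneous polynomial. The integral shows that $P_n$ is $1$-Lipschitz on $B_X$.

Since $P_n$ is the restriction to the diagonal of a bounded $n$-linear map, there is an operator $A_n$ with $A_n(x^{\otimes n})=P_n(x)$. By \eqref{eq:tel}, the polynomial $x\mapsto x^{\otimes n}$ is $n$-Lipschitz on $B_X$, so it has a linearization $J_n$ with $\|J_n\|\le n$. Thus the following diagram commutes:
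\[
\xymatrix@C=4em{
& B_X\ar[dl]_{\delta}\ar[d]^{x^{\otimes n}}\ar[dr]^{P_n} & \\
\G\ar[r]_{J_n} & X^{\otimes n}\ar[r]_{A_n} & \G.
}
\]

For $S\in\mathcal L(X,X)$ with $\|S\|<1$ we write $\widehat S=T_{\delta\circ S}$. Then $\widehat S\delta(x)=\delta(Sx)$ and $\|\widehat S\|\le\|S\|<1$.

\begin{proposition}\label{prop:series}
\textup{(a)} If $\|S\|<1$, then, with convergence in operator norm,
\begin{equation}\label{eq:series}
\widehat S=\sum_{n=1}^\infty A_n\,S^{\otimes n}J_n .
\end{equation}

\textup{(b)} If $\|S_\alpha\|<1$ and $S_\alpha\to I$ pointwise, then $\widehat{S_\alpha}\to I$ in $\tau_0$.
\end{proposition}

\begin{proof}
(a) The $n$-th term sends $\delta(x)$ to $P_n(Sx)$, so it is the linearization of $P_n\circ S$. Write $S=\|S\|U$ with $\|U\|\le1$. Then $P_n\circ S=\|S\|^nP_n\circ U$ is $\|S\|^n$-Lipschitz on $B_X$, so the $n$-th term has norm at most $\|S\|^n$. The series therefore converges in norm, and by \eqref{eq:cauchy} its sum sends $\delta(x)$ to $\delta(Sx)$.

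(b) The net $(\widehat{S_\alpha})$ is bounded, and $\widehat{S_\alpha}\delta(x)=\delta(S_\alpha x)\to\delta(x)$ for every $x\in B_X$.
\end{proof}

As in \cite{ADGM,Mu}, the copy of $X$ comes from the linear term.

\begin{proposition}\label{prop:compl}
The operator $A_1$ is an isometry from $X$ onto a $1$-complemented subspace of $\G$.
\end{proposition}

\begin{proof}
Both $A_1=P_1$ and $J_1$ have norm at most $1$. Applying $J_1$ to the integral in \eqref{eq:cauchy} gives $J_1A_1=I$. So $A_1$ is an isometry and $A_1J_1$ is a contractive projection onto its range.
\end{proof}

\section{The MAP and the AP for $\G$}\label{sec:AP}

By Proposition \ref{prop:compl}, both properties pass from $\G$ to $X$: replace each approximating operator $T$ by $J_1TA_1$. Only the opposite implications remain, and we take the metric one first.

\begin{theorem}\label{th:MAP}
If $X$ has the MAP, then so does $\G$.
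\end{theorem}

\begin{proof}
Take finite rank contractions converging pointwise to the identity of $X$. Multiplying them by scalars $r\uparrow1$, we get a net of finite rank operators $S_\alpha\to I$ with $\|S_\alpha\|<1$. For $S=S_\alpha$, the partial sums of \eqref{eq:series} have finite rank and converge in norm to $\widehat{S_\alpha}$. Since $\|\widehat{S_\alpha}\|<1$, they are eventually contractions. So each $\widehat{S_\alpha}$ lies in the $\tau_0$-closure of the finite rank contractions, and by Proposition \ref{prop:series}(b) so does $I$.
\end{proof}

For the AP we use the following classical fact. Both the statement and the method of proof go back to Grothendieck \cite{Gro}.

\begin{lemma}\label{lem:tensor}
If $X$ has the AP, then so does $X^{\otimes n}$ for every $n$.
\end{lemma}

\begin{proof}
By scaling, it is enough to approximate the identity on a compact subset $K$ of the open unit ball of $X^{\otimes n}$. Let $q=2^{-(n+1)}$. Choose finite sets $N_0=\{0\},N_1,N_2,\dots$ of algebraic tensors such that each $u\in K$ satisfies $\|u-u_k\|<q^k$ for some $u_k\in N_k$. Then $u=\sum_{k\ge0}(u_{k+1}-u_k)$, and the $k$-th term belongs to the finite set
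\[
D_k=\{v\in N_{k+1}-N_k:\ \|v\|<2q^k\}.
\]
As $2q^k=2^{1-k}(2^{-k})^n$, for each $k$ and each $v\in D_k$ we can fix a finite representation
\[
v=\sum_i a_i\,x_{i1}\otimes\cdots\otimes x_{in},\qquad \sum_i|a_i|\le2^{1-k},\quad\|x_{ij}\|\le2^{-k}.
\]
Only finitely many vectors $x_{ij}$ are used for each $k$, so all of them together with $0$ form a compact set $C\subset X$. Given $0<\varepsilon\le1$, choose a finite rank operator $S$ with $\|Sx-x\|\le\varepsilon$ on $C$. By \eqref{eq:tel} with $R=2$, we have $\|S^{\otimes n}v-v\|\le2^{1-k}n2^{n-1}\varepsilon$ for $v\in D_k$. Summing over $k$ gives $\|S^{\otimes n}u-u\|\le n2^{n+1}\varepsilon$ for all $u\in K$.
\end{proof}

\begin{theorem}\label{th:AP}
If $X$ has the AP, then so does $\G$.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the $\tau_0$-closure of the finite rank operators on $\G$. It is a linear subspace, and it is also closed in norm. Fix $n$. By Lemma \ref{lem:tensor} there are finite rank operators $R_\alpha$ on $X^{\otimes n}$ with $R_\alpha\to I$ in $\tau_0$. Since $J_n$ maps compact sets to compact sets, $A_nR_\alpha J_n\to A_nJ_n$ in $\tau_0$. Thus $A_nJ_n\in\mathcal A$ for every $n$, and \eqref{eq:series} gives
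\[
\widehat{rI}=\sum_{n=1}^\infty r^nA_nJ_n\in\mathcal A\qquad(0<r<1).
\]
Letting $r\to1$, Proposition \ref{prop:series}(b) yields $I\in\mathcal A$.
\end{proof}

This completes the proof of the Main Theorem.

\section{The case of the BAP}\label{sec:BAP}

Tensor powers also explain why the Main Theorem has no counterpart for the BAP: approximation constants multiply. The slicing argument below is the one used for the Haagerup invariant of tensor products of operator spaces (see \cite{SS}).

\begin{lemma}\label{lem:mult}
Let $\lambda,\mu>0$. If $F\widehat\otimes_\pi E$ has the $\lambda$-BAP and $E$ fails the $\mu$-BAP, then $F$ has the $(\lambda/\mu)$-BAP.
\end{lemma}

\begin{proof}
In the topology of pointwise convergence, separate the identity of $E$ from the absolutely convex set of finite rank operators of norm at most $\mu$. We obtain a functional $\varphi(R)=\sum_{j=1}^m e_j^*(Re_j)$ with $\varphi(I)=1$ and $|\varphi(R)|\le\|R\|/\mu$ for all $R$ of finite rank. Given a finite rank operator $T$ on $F\widehat\otimes_\pi E$, define a finite rank operator on $F$ by
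\[
T^\varphi y=\sum_{j=1}^m(I\otimes e_j^*)\,T(y\otimes e_j).
\]
For $y\in B_F$ and $y^*\in B_{F^*}$ we have $y^*(T^\varphi y)=\varphi(R)$, where the operator $R\colon e\mapsto(y^*\otimes I)T(y\otimes e)$ has finite rank and norm at most $\|T\|$. Hence $\|T^\varphi\|\le\|T\|/\mu$. If $T_\alpha\to I$ pointwise, then $T_\alpha^\varphi y\to\varphi(I)y=y$ for every $y\in F$.
\end{proof}

\begin{theorem}\label{th:BAP}
Let $X=c_0(E)$ with the supremum norm. If $\G$ has the BAP, then $E$ has the MAP.
\end{theorem}

\begin{proof}
Fix $n$, and let $J\colon\G\to E^{\otimes n}$ be the linearization of $(x_j)_{j\ge1}\mapsto x_1\otimes\cdots\otimes x_n$. By \eqref{eq:tel}, $\|J\|\le n$. For $e_1,\dots,e_n\in B_E$ put
\[
M(e_1,\dots,e_n)=\int_{\mathbb T^n}\delta(z_1e_1,\dots,z_ne_n,0,\dots)\,\overline{z_1\cdots z_n}\,dm(z),
\]
where $m$ is the normalized Haar measure of the torus. Since $\|P_k(x)\|\le\|x\|^k$, the series \eqref{eq:cauchy} can be integrated term by term. This gives $M(e_1,\dots,e_n)=n!\,\check P_n(\iota_1e_1,\dots,\iota_ne_n)$, where $\check P_n$ is the symmetric $n$-linear map of $P_n$ and $\iota_j\colon E\to X$ is the $j$-th coordinate inclusion. So $M$ extends to an $n$-linear map, whose norm is at most $1$ because $\|\delta(x)\|\le1$ on $B_X$. Let $A\colon E^{\otimes n}\to\G$ be the associated contraction. Applying $J$ under the integral sign gives $JA=I$.

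Consequently, if $\G$ has the $\lambda$-BAP, then $E^{\otimes n}$ has the $n\lambda$-BAP for every $n$. Suppose that $E$ fails the MAP. By rescaling, it fails the $\mu$-BAP for some $\mu>1$. Applying Lemma \ref{lem:mult} $n$ times, we find that $\C$ has the $(n\lambda/\mu^n)$-BAP. Thus $\mu^n\le n\lambda$ for all $n$, which is impossible.
\end{proof}

\begin{corollary}
There is a separable complex Banach space $X$ with the BAP such that $\G$ fails the BAP.
\end{corollary}

\begin{proof}
By Figiel and Johnson \cite{FJ}, there is a separable Banach space $E$ with the BAP and without the MAP. We may take it complex. Indeed, the complexification of a real example, with the norm $\|x+iy\|=\sup_t\|x\cos t-y\sin t\|$, has the BAP, and it fails the MAP because the real part is a contractive projection onto the original space. Now $X=c_0(E)$ has the BAP, and Theorem \ref{th:BAP} applies.
\end{proof}

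\begin{remark}
The proof of Theorem \ref{th:BAP} also works, with $\|J\|\le1$, for Mujica's predual $\mathcal G^\infty(B_X)$ of $\mathcal H^\infty(B_X)$. So the same space $X$ settles the corresponding question of \cite{Mu}, which is listed as open in \cite{ADGM}. This conclusion is incompatible with the positive result for separable spaces stated in \cite{Cal}, whose proof we have not examined.
\end{remark}

\end{document}
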